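\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\fdom}{\mathfrak{Q}}
\newcommand{\floor}[1]{\lfloor#1 \rfloor}
\newcommand{\ceil}[1]{\lceil#1 \rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[Relative Oscillation Theory Simplified]{Relative Oscillation Theory for Sturm--Liouville Operators Simplified}
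\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kr\"uger and Teschl which expresses Krein's spectral
shift function of two Sturm--Liouville operators, in gaps of the essential spectrum, by the
weighted zeros of a Wronskian. The two operators are glued together at a moving point, and the
theorem follows from the fact that a locally constant function on an interval is constant.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{kt} and \cite{kt2} Kr\"uger and Teschl compared the spectra of self-adjoint
realizations $H_0$, $H_1$ of
\be\label{eq:tau}
\tau_j = \frac{1}{r}\Big(-\frac{d}{dx} p_j \frac{d}{dx} + q_j\Big), \qquad j=0,1,
\ee
by counting, with signs, the zeros of a Wronskian formed from one solution of each equation.
For a single operator at two energies such a count goes back to Gesztesy, Simon, and Teschl
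\cite{gst}. The main result of \cite{kt2}, Theorem~4.11 there, identifies the count with Krein's
spectral shift function. Its proof proceeds in stages. Regular operators are treated first, by
splitting the perturbation into parts of definite sign and following the eigenvalues along linear
interpolations. Compactly supported perturbations come next, with estimates on Green's
functions, and the support condition is then removed at one endpoint after the other.
The same scheme is used for Dirac operators in \cite{st}. For the regular case see also
\cite[Sect.~5.5]{teo}, and for later developments \cite{bstt}.

Our aim is a proof which needs none of these stages. Let $H^x$ have the coefficients of $H_1$ to
the left of $x$ and those of $H_0$ to the right. As $x$ crosses the interval, $H^x$ moves from
$H_0$ to $H_1$, and $\lam$ is an eigenvalue of $H^x$ precisely when the Wronskian vanishes at $x$.
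We never follow an eigenvalue as $x$ varies, so the sign of the perturbation does not
enter the count. Instead we note that, for fixed $x$, the spectral shift function of the pair
$H^x$, $H_0$ and an integer read off from the Pr\"ufer angles at $x$ have the same jumps in the
spectral parameter. Their difference therefore depends on $x$ alone. It is locally constant,
and comparing its values near the two endpoints gives the theorem.

The operators $H^x$ already occur in \cite{kt2}, as approximations in the last stage, and so does
the stability property in Step~1 of our proof (cf.\ \cite[Lem.~7.3]{kt2}). What we add is that this
family can carry the whole argument, together with a direct proof of its trace norm continuity.
Playing off two parameters against each other is the idea behind the equality of spectral flow
and Maslov index \cite{rs}. The Maslov index was applied to the renormalized oscillation theory of a
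single operator by Howard and Sukhtayev \cite{hs}, and the spectral shift function in a gap is known
to be a spectral flow (see, e.g., \cite{pu}). None of these results will be used. We rely only on
Krein's theorem and on textbook facts about Sturm--Liouville operators \cite{te}, \cite{wdln},
\cite{zet} and closed forms \cite[Ch.~VI]{kato}.

Section~\ref{sec:wz} sets up the notation, and Section~\ref{sec:rot} states the theorem.
The operators $H^x$ are studied in Section~\ref{sec:int}, and the theorem is proved in
Section~\ref{sec:proof}. The appendix verifies the required form bounds for arbitrary separated
boundary conditions.

\section{Weighted zeros of Wronskians and Weyl solutions}
\label{sec:wz}

Throughout, $-\infty\le a<b\le\infty$, the coefficients in \eqref{eq:tau} are real, $p_j,r>0$, and
$p_j^{-1},q_j,r\in L^1_{loc}(a,b)$. The operator $H_j$ is a self-adjoint realization of $\tau_j$ in
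$L^2((a,b),r\,dx)$ with separated boundary conditions (if any). Scalar products and forms are linear
in the second argument, and we write $h(f)=h(f,f)$. The trace norm and the Hilbert--Schmidt norm are
denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

A nontrivial real solution $u_j$ of $\tau_j u_j=\lam u_j$ has a continuous Pr\"ufer angle $\theta_j$,
given by $u_j=\rho_j\sin\theta_j$ and $p_ju_j'=\rho_j\cos\theta_j$ with $\rho_j>0$.
With $\Delta=\theta_1-\theta_0$ the Wronskian is
\be\label{eq:wr}
W_x(u_0,u_1) = (u_0\, p_1u_1' - p_0u_0'\, u_1)(x) = -\rho_0(x)\rho_1(x)\sin\Delta(x).
\ee
Following \cite{kt}, its weighted number of zeros is
\be\label{eq:count}
\#_{(c,d)}(u_0,u_1) = \ceil{\Delta(d)/\pi} - \floor{\Delta(c)/\pi} - 1,
\ee
and $\#(u_0,u_1)$ is the limit as $c\downarrow a$, $d\uparrow b$, provided it exists. These numbers
do not change if $u_j$ is multiplied by a nonzero real constant.

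For $z\in\rho(H_j)$ let $\psi_{j,-}(z,x)$ and $\psi_{j,+}(z,x)$ be the Weyl solutions of
$\tau_ju=zu$. They are square integrable near $a$, respectively $b$, and obey the boundary condition
of $H_j$ there. This determines them up to a factor, and we take them real for real $z$.
The following fact is classical.

\begin{lemma}\label{lem:mono}
Let $I\subseteq\rho(H_j)\cap\R$ be an open interval. The Pr\"ufer angles $\theta_{j,\pm}(\mu,x)$ of
$\psi_{j,\pm}(\mu)$ can be chosen continuous on $I\times(a,b)$. Then $\theta_{j,-}$ is strictly
increasing and $\theta_{j,+}$ is strictly decreasing in $\mu$.
\end{lemma}

\begin{proof}
For fixed $x$ the Weyl functions $m_\pm(z)=\pm (p_j\psi_{j,\pm}')(z,x)/\psi_{j,\pm}(z,x)$ are
meromorphic near $I$, real on $I$, and have positive imaginary part in the upper half plane
(see, e.g., \cite[Ch.~9]{te}). Hence $m_\pm$ and $-1/m_\pm$ have positive derivative at all points
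of $I$ where they are finite. Since $\cot\theta_{j,\pm}=\pm m_\pm$, the angles, taken modulo $\pi$,
move continuously and strictly monotonically in the stated directions. Now choose a continuous branch
at one point $x_0$ and extend it to all $x$, using the continuous dependence of solutions on $\mu$
and on their initial values.
\end{proof}

\section{Relative oscillation theory and the spectral shift function}
\label{sec:rot}

We quote Krein's theorem \cite{krein} in its version for semibounded operators
(see \cite[Sects.~8.2, 8.3, 8.9]{yaf}).

\begin{theorem}[Krein]\label{thm:krein}
Let $H,\ti H\ge 1-k$ be self-adjoint and let $D=(\ti H+k)^{-1}-(H+k)^{-1}$ be trace class.
Then there is a unique real function $\xi=\xi(\cdot,\ti H,H)\in L^1_{loc}(\R)$ which vanishes near
$-\infty$ and satisfies
\be\label{eq:trace}
\tr\big(f(\ti H)-f(H)\big) = -\int_\R \xi(\mu) f'(\mu)\,d\mu, \qquad f\in C_c^\infty(\R).
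\ee
It has the following properties.
\begin{enumerate}
\item[(a)] $\int_\R |\xi(\mu)|\,(\mu+k)^{-2}d\mu \le \|D\|_1$.
\item[(b)] On every open interval disjoint from $\sig_{ess}(H)=\sig_{ess}(\ti H)$ it is an
integer-valued step function, whose jump at $\mu$ is $\dim\ker(\ti H-\mu)-\dim\ker(H-\mu)$.
\end{enumerate}
\end{theorem}

\noindent
We take $\xi$ continuous on $\rho(H)\cap\rho(\ti H)\cap\R$. By uniqueness it is additive, that is,
$\xi(\cdot,H'',H)=\xi(\cdot,H'',H')+\xi(\cdot,H',H)$.

To state the assumptions, put $A_0f=(p_0/r)^{1/2}f'$ on
\[
\dom(A_0)=\{f\in L^2((a,b),r\,dx) \mid f\in AC_{loc}(a,b),\ \sqrt{p_0}f'\in L^2(a,b)\},
\]
and write the perturbation in terms of
\be
Bf=\big(|p_1-p_0|^{1/2}f',\ |q_1-q_0|^{1/2}f\big), \quad
S=\diag\big(\sgn(p_1-p_0),\ \sgn(q_1-q_0)\big).
\ee
The norm of $Bf$ is taken in $L^2((a,b),dx;\C^2)$.

\begin{hypothesis}\label{hyp}
Suppose that
\begin{enumerate}
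\item[(i)] $r^{-1}q_0$ is infinitesimally form bounded relative to $A_0^*A_0$,
\item[(ii)] $r^{-1}|q_1-q_0|$ is infinitesimally form bounded relative to $H_0$,
\item[(iii)] $C^{-1}\le p_1/p_0\le C$ for some $C>1$,
\item[(iv)] $B(H_0-z)^{-1}$ is Hilbert--Schmidt for one, hence every, $z\in\rho(H_0)$.
\end{enumerate}
The boundary conditions of $H_1$ are those inherited from $H_0$. That is, if $h_0$ is the closed
form of $H_0$ and $\fdom$ is its domain, then $H_1$ has the form
$h_1(f,g)=h_0(f,g)+\spr{Bf}{SBg}$ on $\fdom$.
\end{hypothesis}

\noindent
This is \cite[H.4.10]{kt2}, with two conventions spelled out which are used there in Lemmas~6.3
and~7.7: the absolute value in (ii), and the fact that $H_1$ is the form sum. The boundary conditions
cannot be left unrelated. If $\tau_0=\tau_1$ is regular and only the condition at $a$ is changed,
then $\#(\psi_{0,+}(\lam),\psi_{1,-}(\lam))$ is always zero while $\xi$ is not constant.

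We will see in Section~\ref{sec:int} that Theorem~\ref{thm:krein} applies to $H_0$, $H_1$.
In \cite{kt2} the additive constant in $\xi$ is fixed by continuity along a path of form sums
starting at $H_0$. The operators on this path have a common lower bound. Below it $\xi$ is an integer
depending continuously on the path parameter, hence zero, so the two normalizations agree.

\begin{theorem}[Kr\"uger and Teschl]\label{thm:main}
Assume Hypothesis~\ref{hyp} and let $\lam\in\rho(H_0)\cap\rho(H_1)\cap\R$. Then
$W_x(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam))$ has no zeros near $a$ and $b$, its weighted number of
zeros exists, and
\be\label{eq:main}
\xi(\lam,H_1,H_0)=\#(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam)).
\ee
\end{theorem}

\noindent
The proof is the subject of the next two sections.

The sign in \eqref{eq:trace} makes $\xi$ jump upwards at the eigenvalues of $H_1$, in accordance with
the counting formula \cite[(7.4)]{kt2}. The trace formula \cite[(7.3)]{kt2}, like \cite{yaf}, has the
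opposite sign. With that convention the two arguments of $\#$ in \eqref{eq:main} have to be
interchanged, which just reverses the sign because the Wronskian has no zeros near the endpoints.

\section{Interpolation in trace norm}
\label{sec:int}

From now on Hypothesis~\ref{hyp} is in force. For $x\in[a,b]$ let $\chi_x$ be the characteristic
function of $(a,x)$. Let $\tau^x$ be the expression with coefficients
$p^x=p_0+\chi_x(p_1-p_0)$, $q^x=q_0+\chi_x(q_1-q_0)$, and $r$, and set
\be
h^x(f,g)=h_0(f,g)+\spr{Bf}{\chi_xSBg}, \qquad f,g\in\fdom.
\ee
By $\fdom_c$ we denote the compactly supported functions in $\dom(A_0)$. The next lemma, proved in the
appendix, says that these forms behave as expected.

\begin{lemma}\label{lem:forms}
The forms $h^x$ are closed on $\fdom$, and there are constants $k$, $M$ such that
\be\label{eq:coer}
\|f\|^2+M^{-1}\|Bf\|^2\le (h^x+k)(f), \qquad f\in\fdom,\ x\in[a,b].
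\ee
Moreover, $\fdom_c\subseteq\fdom\subseteq AC_{loc}(a,b)$ and
\be\label{eq:local}
h^x(f,g)=\int_a^b\big(p^x\,\ol{f'}g'+q^x\,\ol{f}g\big)\,dt, \qquad f\in\fdom,\ g\in\fdom_c.
\ee
\end{lemma}

\noindent
Let $H^x$ be the self-adjoint operator of $h^x$ and $R^x=(H^x+k)^{-1}$. Thus $H^a=H_0$ and $H^b=H_1$.

\begin{lemma}\label{lem:glue}
Let $x\in(a,b)$ and $\mu\in\rho(H_0)\cap\rho(H_1)\cap\R$. Then $\mu$ is an eigenvalue of $H^x$ if and
only if $W_x(\psi_{0,+}(\mu),\psi_{1,-}(\mu))=0$, and in this case it is simple.
\end{lemma}

\begin{proof}
Let $T$ be the self-adjoint realization of $\tau^x$ with the boundary condition of $H_1$ at $a$ and
that of $H_0$ at $b$. An eigenfunction of $T$ is a multiple of $\psi_{1,-}(\mu)$ to the left of $x$
and of $\psi_{0,+}(\mu)$ to the right, with $u$ and $p^xu'$ continuous at $x$. So the claim holds for
$T$, and it suffices to show $T\subseteq H^x$, both operators being self-adjoint.

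By Naimark's patching lemma \cite[Ch.~10]{zet}, a function in $\dom(T)$ can be cut off within
$\dom(T)$ across any compact interval. It is therefore a sum $u_1+u_c+u_0$ of elements of $\dom(T)$,
where $u_1$ vanishes on a neighborhood of $[x,b)$, $u_0$ vanishes on a neighborhood of $(a,x]$, and
$u_c$ has compact support. Let $f\in\fdom$. For $j=0,1$ we have $u_j\in\dom(H_j)$ and
\[
h^x(f,u_j)=h_j(f,u_j)=\spr{f}{H_ju_j}=\spr{f}{Tu_j}.
\]
Since $p^xu_c'$ is bounded, (iii) gives $u_c\in\fdom_c$, and integration by parts in
\eqref{eq:local} gives $h^x(f,u_c)=\spr{f}{Tu_c}$. Hence $T\subseteq H^x$.
\end{proof}

\begin{lemma}\label{lem:trace}
For $x,y\in[a,b]$ the difference $R^x-R^y$ is trace class, and $\|R^x-R^y\|_1\to0$ as $y\to x$.
\end{lemma}

\begin{proof}
We use only the identity $(h^x+k)(w,R^xg)=\spr{w}{g}$, $w\in\fdom$. For $w=R^xg-R^ag$ it yields,
together with \eqref{eq:coer},
\[
M^{-1}\|Bw\|^2\le (h^x+k)(w)=-\spr{Bw}{\chi_xSBR^ag}\le\|Bw\|\,\|BR^ag\|.
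\]
Thus $\|BR^xg\|\le(1+M)\|BR^ag\|$ for all $g$, and so $\|BR^x\|_2\le(1+M)\|BR^a\|_2$, which is finite
by (iv). The same identity gives $\spr{f}{(R^x-R^y)g}=(h^y-h^x)(R^xf,R^yg)$, that is,
\[
R^x-R^y=\big((\chi_y-\chi_x)BR^x\big)^*\,SBR^y.
\]
Therefore $\|R^x-R^y\|_1\le(1+M)\|BR^a\|_2\,\|(\chi_y-\chi_x)BR^x\|_2$. The square of the last factor
is the integral between $x$ and $y$ of the integrable function $\sum_n|BR^xe_n|^2$, where $(e_n)$ is an
orthonormal basis. It tends to zero as $y\to x$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an open interval $I\subseteq\rho(H_0)\cap\rho(H_1)$ containing $\lam$. By Lemma~\ref{lem:trace}
no $H^x$ has essential spectrum in $I$, and we can set
\[
\xi^x(\mu)=\xi(\mu,H^x,H_0), \qquad \Delta(\mu,x)=\theta_{1,-}(\mu,x)-\theta_{0,+}(\mu,x).
\]

\emph{Step 1. If $x\in[a,b]$ and $\mu\in I\cap\rho(H^x)$, then $\mu\in\rho(H^y)$ and
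$\xi^y(\mu)=\xi^x(\mu)$ for all $y$ near $x$.}
Since $R^y\to R^x$ in norm, a fixed interval around $\mu$ lies in $\rho(H^y)$ for all $y$ near $x$.
On this interval $\xi^y-\xi^x=\xi(\cdot,H^y,H^x)$ is an integer constant by
Theorem~\ref{thm:krein}~(b). It tends to zero as $y\to x$ by Theorem~\ref{thm:krein}~(a) and
Lemma~\ref{lem:trace}, so it vanishes for $y$ near $x$.

\emph{Step 2. For $x\in(a,b)$ the number
\be\label{eq:N}
N(x)=\xi^x(\mu)-\floor{\Delta(\mu,x)/\pi}
\ee
does not depend on $\mu\in I\cap\rho(H^x)$.}
By Lemma~\ref{lem:glue} and \eqref{eq:wr}, the spectrum of $H^x$ in $I$ consists of simple eigenvalues,
located exactly at the points where $\Delta(\mu,x)\in\pi\Z$. Both terms in \eqref{eq:N} are constant
between these points and jump by $+1$ at each of them. For the first term this is
Theorem~\ref{thm:krein}~(b). For the second it holds because $\Delta(\cdot,x)$ is continuous and
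strictly increasing by Lemma~\ref{lem:mono}.

\emph{Step 3. $N$ is constant.}
Given $x\in(a,b)$, pick $\mu\in I\cap\rho(H^x)$. By Step~1 this $\mu$ can be used in \eqref{eq:N} for
all points near $x$, and the first term does not change. Neither does the second, since
$\Delta(\mu,x)\notin\pi\Z$. So $N$ is locally constant on the interval $(a,b)$.

Now apply Step~1 with $\mu=\lam$ at $x=a$ and $x=b$. For all $c$ near $a$ and $d$ near $b$ we get
$\xi^c(\lam)=0$, $\xi^d(\lam)=\xi(\lam,H_1,H_0)$, and $\lam\in\rho(H^c)\cap\rho(H^d)$. In particular,
$\Delta(\lam,c)$ and $\Delta(\lam,d)$ are not in $\pi\Z$, so the Wronskian does not vanish at $c$ and
$d$. Hence $N(c)=N(d)$ reads
\[
\xi(\lam,H_1,H_0)=\floor{\Delta(\lam,d)/\pi}-\floor{\Delta(\lam,c)/\pi}
=\#_{(c,d)}(\psi_{0,+}(\lam),\psi_{1,-}(\lam)).
\]
This proves the theorem for the upper signs.

The lower signs follow by the reflection $x\mapsto-x$. It preserves Hypothesis~\ref{hyp} and $\xi$,
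and it exchanges $\psi_{j,+}$ with $\psi_{j,-}$. It replaces a Pr\"ufer angle $\theta(x)$ by
$\pi-\theta(-x)$ and $(c,d)$ by $(-d,-c)$, which leaves \eqref{eq:count} unchanged.
\end{proof}

\section{Appendix: Form bounds}
\label{sec:app}

On the form domain of the Friedrichs extension the required bounds are immediate from (i)--(iii).
Other boundary conditions add at most two dimensions, and this does not affect relative bounds.
Below, $K$ and $K_\eps$ denote constants which may change from line to line.

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
By (i) the form $s(f)=\int_a^b(p_0|f'|^2+q_0|f|^2)\,dt$ is closed and bounded from below on
$\dom(A_0)$, and for every $\eps>0$
\be\label{eq:kin}
\|A_0f\|^2\le(1+\eps)s(f)+K_\eps\|f\|^2.
\ee
Let $\dom_c\subseteq\fdom_c$ consist of the compactly supported functions in $\dom(H_0)$. On $\dom_c$
we have $\spr{f}{H_0f}=s(f)$. Since the deficiency indices of $H_0|_{\dom_c}$ are finite, $H_0$ is bounded
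from below. Choose $k_0$ with $s+k_0\ge1$ and $h_0+k_0\ge1$, and equip $\fdom$ with the scalar product
$\spr{\cdot}{\cdot}_\fdom=h_0+k_0$. The closure $\fdom_0$ of $\dom_c$ in $\fdom$ is contained in
$\dom(A_0)$, and $h_0=s$ on it.

The adjoint of the minimal operator is the maximal one, so a vector orthogonal to $\fdom_0$ in $\fdom$
solves $(\tau_0+k_0)f=0$. Hence $\fdom_0$ has codimension at most two. As $\dom(H_0)$ is dense in
$\fdom$, we can write
\[
\fdom=\fdom_0\dotplus\mathfrak{F}, \qquad \mathfrak{F}\subseteq\dom(H_0), \quad \dim\mathfrak{F}\le2.
\]
Similarly, if $g\in\fdom_c$ is supported in $[c,d]$ and is $(s+k_0)$-orthogonal to all elements of
$\dom_c$ supported in $[c,d]$, then $(\tau_0+k_0)g=0$ on $(c,d)$ and $g(c)=g(d)=0$. This forces
$(s+k_0)(g)=0$, so $g=0$. Thus $\fdom_c\subseteq\fdom_0$. Now \eqref{eq:local} for $x=a$ is clear if
$f\in\fdom_0$ and follows by integration by parts if $f\in\mathfrak{F}$. Adding
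$\spr{Bf}{\chi_xSBg}$ gives it for all $x$.

Next let $B_\pm f=(p_1-p_0)_\pm^{1/2}f'$, where $y_\pm=\max(\pm y,0)$. By (iii) we have
$(p_1-p_0)_+\le Cp_0$ and $(p_1-p_0)_-\le(1-C^{-1})p_0$. So \eqref{eq:kin} gives, for $f\in\fdom_0$,
\be\label{eq:rel}
\|B_\pm f\|\le\alpha_\pm\|f\|_\fdom+K\|f\| \qquad\text{with } \alpha_-<1.
\ee
Let $P$ be the projection onto $\mathfrak{F}$ along $\fdom_0$. By (iv), $B_\pm$ maps $\mathfrak{F}$ into
$L^2(a,b)$. Writing $f=(f-Pf)+Pf$, we see that \eqref{eq:rel} holds for all $f\in\fdom$ with an extra term
$K\|Pf\|_\fdom$. Each coordinate of $Pf$ has the form $\spr{w}{f}_\fdom$ with $w\in\fdom$.
Approximating $w$ by $v\in\dom(H_0)$, for which $\spr{v}{f}_\fdom=\spr{(H_0+k_0)v}{f}$, we obtain
$\|Pf\|_\fdom\le\eps\|f\|_\fdom+K_\eps\|f\|$ for every $\eps>0$. Hence \eqref{eq:rel} holds on all of
$\fdom$ with slightly larger $\alpha_\pm$, and we can keep $\alpha_-<1$.

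Together with (ii) this shows $\|Bf\|\le K\|f\|_\fdom$ and, for some $\delta>0$ and all $x$,
\[
h^x(f)\ge h_0(f)-\|B_-f\|^2-\int_a^b|q_1-q_0|\,|f|^2dt\ge\delta\|f\|_\fdom^2-K\|f\|^2.
\]
For large $k$ the forms $h^x+k$ therefore define norms equivalent to $\|\cdot\|_\fdom$, uniformly in
$x$. So they are closed and satisfy \eqref{eq:coer}.
\end{proof}

\end{document}
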